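\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Restriction of toral eigenfunctions]{Restriction of toral eigenfunctions to submanifolds of irrational flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a flat torus of any dimension, we prove the eigenfunction restriction estimate conjectured by Huang and Zhang for every totally geodesic submanifold of codimension at least $4$, rational or not, and for all of its submanifolds. From codimension $5$ on, the estimate has no $\eps$-loss and is sharp for all $p\geq 2$. For an arbitrary smooth submanifold of codimension $m\geq 3$, we reach the conjectured exponent up to $1/m$. The proofs use positivity of Fourier coefficients, together with the geometry of numbers and a dispersive estimate.
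\end{abstract}

\maketitle

\section{Introduction}
Consider a closed $d$-dimensional Riemannian manifold $M$, and a compact smooth submanifold $S$, possibly with boundary, of dimension $k$ and codimension $m=d-k$. How large can a solution of $\Delta f=-4\pi^2\lambda^2f$, $\lambda\geq1$, be on $S$? For $m\geq 3$, Burq--G\'erard--Tzvetkov \cite{BGT07} and Hu \cite{Hu09} proved that
\begin{align}\label{eq: BGT}
\|f\|_{L^2(S)}\lesssim\lambda^{\frac{m-1}{2}}\|f\|_{L^2(M)},
\end{align}
which cannot be improved on spheres. Much more is expected on the torus $\T^d=\R^d/\Z^d$. Bourgain--Rudnick \cite{BR12} conjectured a uniform bound for real analytic hypersurfaces, and Huang--Zhang \cite{HZ21} conjectured that for $d\geq3$ and $m\geq 2$,
\begin{align}\label{eq: HZ}
\|f\|_{L^2(S)}\lesssim_\eps\lambda^{\frac m2-1+\eps}\|f\|_{L^2(\T^d)};
\end{align}
see also Conjecture 1.2 of \cite{ZZ26}. Huang--Zhang proved \eqref{eq: HZ} for totally geodesic submanifolds with \textit{rational} direction, and Zhang--Zhu \cite{ZZ26} proved it when $d\geq 5$ and $m\geq (d+3)/2$. Outside that range the problem has been open even for totally geodesic submanifolds. For those of codimension $m\geq 4$, the best known exponents, also from \cite{ZZ26}, are
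$$\frac m2-\frac34\quad\text{if }d=2m-2,\qquad\qquad \frac m2-\frac34+2^{-m-1}\quad\text{if }d\geq 2m-1.$$

Here we settle the totally geodesic case for all $m\geq4$ and all $d$. The torus may be any flat torus, and the eigenspace may be widened to a window. From now on let $M=\R^d/\Gamma$ for a lattice $\Gamma$ with dual lattice $\Lambda$, write $e(t)=e^{2\pi it}$, and put
$$\cE_\lambda:=\operatorname{span}\left\{e(\xi\cdot x):\ \xi\in\Lambda,\ \left||\xi|^2-\lambda^2\right|\leq1\right\},\qquad\lambda\geq 1.$$
This space contains the eigenfunctions above. A \textit{flat} of codimension $r$ is the image in $M$ of a bounded open subset of an affine subspace of $\R^d$ of codimension $r$. No assumption is made on its direction.

\begin{theorem}\label{thm: flat}
Let $S$ be a compact $k$-dimensional submanifold of a flat of codimension $r$, $k=0,1,\ldots,d-r$, and let $f\in\cE_\lambda$. If $r\geq 4$, then
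\begin{align}\label{eq: general}
\|f\|_{L^p(S)}\lesssim_\eps\lambda^{\frac{d-2}{2}-\frac kp+\eps}\|f\|_{L^2(M)},\qquad\text{for all }p\geq2.
\end{align}
If $r\geq 5$, then
\begin{align}\label{eq: no loss}
\|f\|_{L^p(S)}\lesssim\lambda^{\frac{d-2}{2}-\frac kp}\|f\|_{L^2(M)},\qquad\text{for all }p\geq2.
\end{align}
The estimate \eqref{eq: no loss} is sharp for every such $S$, and it can fail when $r=4$.
\end{theorem}

\begin{remark}
For $p=2$, \eqref{eq: general} is the conjectured bound \eqref{eq: HZ}. When $S$ is a unit ball in a flat, the constants do not depend on its position or direction.
\end{remark}

\begin{remark}\label{rem: three}
We do not reach \eqref{eq: HZ} for flats of codimension $2$ or $3$. In codimension $3$ our proof gives the exponent $\frac34+\eps$ in every dimension. It improves the exponents $\frac45$ for $d=5$ and $\frac{13}{16}$ for $d\geq6$ of \cite{ZZ26}, while the conjectured value is $\frac12$.
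\end{remark}

For general curved submanifolds we also fall short of \eqref{eq: HZ}, but by an amount which is independent of $d$ and tends to zero as the codimension grows.

\begin{theorem}\label{thm: curved}
Let $S$ be any compact smooth submanifold of $M$ of codimension $m\geq3$. Then for $f\in\cE_\lambda$,
$$\|f\|_{L^2(S)}\lesssim_\eps\lambda^{\frac m2-1+\frac1m+\eps}\|f\|_{L^2(M)}.$$
\end{theorem}

One step in the proof of Theorem \ref{thm: curved} uses an idea of Y. Zhang \cite{Zha25}, who proved the analogue of \eqref{eq: no loss} for submanifolds of maximal flats in products of five or more spheres, each of dimension at least $3$. A factor of a kernel which has positive Fourier coefficients is an average of modulations. It can therefore be discarded, however complicated its argument, without harming the oscillation of the other factors. We record this as Lemma \ref{lem: pos} and apply it to Gaussians and theta series in place of spherical functions. For Theorem \ref{thm: curved}, it reduces the Schr\"odinger propagator on a curved submanifold to a single oscillatory integral. For Theorem \ref{thm: flat}, the pointwise bound in the lemma suffices to remove both the shape of $S$ inside the flat and the position of the slab in the following counting problem.

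Let $W\subset\R^d$ be a subspace of dimension $r\geq1$, let $V=W^\perp$, and let $\pi_W,\pi_V$ be the orthogonal projections. For $N\geq1$, define the slab
$$B_N:=\{\xi\in\R^d:\ |\pi_W\xi|\leq N,\ |\pi_V\xi|\leq1\}.$$

\begin{theorem}\label{thm: count}
For all $N\geq1$, $\xi_0\in\R^d$ and $E\in\R$,
$$\#\left\{\xi\in\Lambda\cap(\xi_0+B_N):\ \left||\xi|^2-E\right|\leq1\right\}\lesssim
\left\{\begin{array}{ll}N^{r-2},& r\geq5,\\ N^{\frac r2+\eps},& r\leq4.\end{array}\right.$$
The constant depends only on $\Lambda$, and on $\eps$ when $r\leq 4$.
\end{theorem}

An intersection of $k$ transverse bands of unit width on the sphere of radius $\lambda$ is covered by boundedly many translates of a slab $B_\lambda$ with $r=d-k$. Thus Theorem \ref{thm: count} proves Conjecture 2.4 of \cite{ZZ26}, on lattice points in such intersections, for all $k\leq d-4$.

The proof of Theorem \ref{thm: count} owes much to the work on lattice points in ellipsoids, which is the case $W=\R^d$. There the optimal exponent is due to Bentkus--G\"otze \cite{BG97} for $d\geq9$ and to G\"otze \cite{Got04} for $d\geq5$. Following \cite{Got04} and Buterus--G\"otze--Hille--Margulis \cite{BGHM22}, we bound a theta series by a height function on lattices in $\R^{2d}$, and we average this height by the method of Eskin--Margulis--Mozes \cite{EMM98}. Two points are particular to slabs. First, we let $\mathrm{SL}_2(\R)$ act on $W\times W$ only, so that the exponents see $r$ but neither $d$ nor the Diophantine properties of $W$. Second, the top weight of this action occurs in many exterior degrees, not just the middle one, and the averaging argument loses $N^\eps$. We remove the loss by averaging only over the first and last scales, and crossing the scales in between with a gap principle in the manner of \cite{BG97}.

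Section \ref{sec: flat} deduces the estimates of Theorem \ref{thm: flat} from Theorem \ref{thm: count}, which is proved in Section \ref{sec: count}. Theorem \ref{thm: curved} is proved in Section \ref{sec: curved}, and Section \ref{sec: sharp} contains the examples for sharpness.

\subsection*{Notation} By $A\lesssim B$ we mean $A\leq CB$ for a constant $C$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on $M$, $S$ and $\eps$. The Fourier transform is $\widehat g(\xi)=\int g(x)e(-x\cdot\xi)\,dx$. We fix once and for all a function $\varphi\in C_c^\infty((-1,1))$ with $\widehat\varphi\geq0$ on $\R$ and $\widehat\varphi\geq1$ on $[-1,1]$.

\section{Proof of Theorem \ref{thm: flat}}\label{sec: flat}

\subsection{Positive Fourier coefficients}
The next lemma is the classical fact about Schur multipliers which underlies the argument of \cite{Zha25}.

\begin{lemma}\label{lem: pos}
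Let $\phi(x)=\int_{\R^d}e(x\cdot\eta)\,d\nu(\eta)$ for a finite positive measure $\nu$. Then $|\phi|\leq\phi(0)$. More generally, let $\cU$ be a space of finite measure, let $T$ be an operator on $L^2(\cU)$ with bounded kernel $\mathscr K$, and let $Y,Y':\cU\to\R^d$ be measurable. Then the operator with kernel
$$\phi(Y(z)-Y'(z'))\,\mathscr K(z,z')$$
has norm at most $\phi(0)\|T\|$.
\end{lemma}
\begin{proof}
The operator is $\int e(\eta\cdot Y)\,T\,e(-\eta\cdot Y')\,d\nu(\eta)$. The two multiplication operators are unitary, and $\nu$ has mass $\phi(0)$.
\end{proof}

\subsection{Eigenfunctions}
\begin{proof}[Proof of \eqref{eq: general} and \eqref{eq: no loss}]
Let the flat come from a bounded subset of $x_0+V$, where $\dim V=d-r$. As $\cE_\lambda$ is invariant under translations, we may take $x_0=0$. Let $\mathcal N$ be the bound of Theorem \ref{thm: count} for $W=V^\perp$ and $N=2\lambda$.

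Choose a Schwartz function $\psi$ on $V$ with $|\psi|\geq1$ on that bounded subset and with $\widehat\psi$ supported in the unit ball. For $f=\sum_\xi c_\xi e(\xi\cdot x)\in\cE_\lambda$, put $g=\psi f|_V$. Then
$$\widehat g(\zeta)=\sum_\xi c_\xi\,\widehat\psi(\zeta-\pi_V\xi),\qquad\zeta\in V.$$
Only frequencies $\xi\in\zeta+B_{2\lambda}$ contribute, so the sum has $O(\mathcal N)$ nonzero terms for each $\zeta$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{align}\label{eq: on flat}
\|g\|^2_{L^2(V)}\lesssim\mathcal N\|f\|_{L^2(M)}^2.
\end{align}

After cutting $S$ into finitely many pieces, we may assume that it is a graph $\{z+F(z):z\in\cU\}$. Here $V=V_1\oplus V_2$ is an orthogonal decomposition, $\dim V_1=k$, $\cU\subset V_1$ is bounded, $F$ takes values in $V_2$, and the measure on $S$ is comparable to $dz$. The function $\widehat g$ is supported in $|\zeta|\leq3\lambda$, where $e^{-\pi|\zeta|^2/\lambda^2}\gtrsim1$. By the $TT^*$ method, $\|g\|^2_{L^2(S)}$ is therefore at most a constant times $\|g\|^2_{L^2(V)}$ times the norm of the operator on $L^2(\cU)$ with kernel
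$$\lambda^{d-r}\,e^{-\pi\lambda^2|z-z'|^2}\,e^{-\pi\lambda^2|F(z)-F(z')|^2}.$$
Lemma \ref{lem: pos} removes the last factor, and leaves a convolution operator of norm at most $\lambda^{d-r-k}$. With \eqref{eq: on flat}, this gives
$$\|f\|_{L^2(S)}^2\lesssim\lambda^{d-r-k}\mathcal N\|f\|^2_{L^2(M)}.$$
The case $k=0$, which is uniform in $x_0$, reads $\|f\|^2_{L^\infty(M)}\lesssim\lambda^{d-r}\mathcal N\|f\|^2_{L^2(M)}$. H\"older's inequality now yields
$$\|f\|_{L^p(S)}\lesssim\lambda^{\frac{d-r}{2}-\frac kp}\,\mathcal N^{\frac12}\,\|f\|_{L^2(M)},\qquad p\geq2.$$
We have $\mathcal N\simeq\lambda^{r-2}$ for $r\geq5$ and $\mathcal N\simeq\lambda^{2+\eps}$ for $r=4$, which gives \eqref{eq: no loss} and \eqref{eq: general}. For $r=3$ we have $\mathcal N\simeq\lambda^{3/2+\eps}$, which gives Remark \ref{rem: three}.
\end{proof}

\section{Proof of Theorem \ref{thm: count}}\label{sec: count}
All constants in this section are independent of $W$, $N$, $\xi_0$ and $E$.

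\subsection{Heights of lattices}
Let $\cL\subset\R^{2d}$ be a lattice. For a subgroup $X\subset\cL$, let $|X|$ be its covolume in its linear span, with $|\{0\}|=1$. Thus $|X|$ is the norm of the exterior product of a basis of $X$. Put
$$\alpha_j(\cL):=\max_{\operatorname{rank}X=j}|X|^{-1},\qquad\alpha(\cL):=\max_{0\leq j\leq 2d}\alpha_j(\cL).$$
The first maximum is attained at a primitive subgroup. We use two standard facts. The first is
\begin{align}\label{eq: submodular}
|X\cap X'|\,|X+X'|\leq|X|\,|X'|
\end{align}
for primitive subgroups $X,X'$; see Section 5 of \cite{EMM98}. The second is
\begin{align}\label{eq: Minkowski}
\#\{v\in\cL:\ |v|\leq1\}\simeq\alpha(\cL),
\end{align}
with constants depending only on $d$. Indeed, both sides are comparable to $\prod_i\max(1,\mu_i^{-1})$, where the $\mu_i$ are the successive minima of $\cL$.

Let $D_N=N\pi_W+\pi_V$, and define linear maps of $\R^d\times\R^d$ by
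$$a_N(x,y)=(D_Nx,\,D_N^{-1}y),\qquad u_t(x,y)=(x+t\pi_Wy,\,y).$$
They satisfy
\begin{align}\label{eq: commute}
a_Nu_t=u_{N^2t}\,a_N.
\end{align}
They are the diagonal and unipotent elements in a representation of $\mathrm{SL}_2(\R)$ which consists of $r$ copies of the standard representation on $W\times W$, and is trivial on $V\times V$. In particular, the eigenvalues of $a_N$ on the exterior algebra $\bigwedge\R^{2d}$ are the powers $N^j$ with $|j|\leq r$, so that $\alpha(a_N\cL)\leq N^r\alpha(\cL)$. Also $\alpha(u_t\cL)\simeq\alpha(\cL)$ for bounded $t$.

Define
$$H_N(t):=\#\{(l,h)\in\Gamma\times\Lambda:\ |a_Nu_t(l,h)|\leq1\}.$$
By these observations, \eqref{eq: Minkowski} and \eqref{eq: commute}, for $t,t'\in[-1,1]$ and $1\leq K\leq N$ we have
\begin{gather}
1\leq H_N(t)\lesssim(N/K)^rH_K(t)\lesssim N^r,\label{eq: growth}\\
H_K(t)\simeq H_K(t')\qquad\text{if }|t-t'|\leq K^{-2}.\label{eq: constant}
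\end{gather}

\subsection{Theta series}
\begin{lemma}\label{lem: theta}
The cardinality in Theorem \ref{thm: count} is
$$\lesssim N^{\frac r2}\int_{-1}^1H_N(t)^{\frac12}\,dt.$$
\end{lemma}
\begin{proof}
Write $D=D_N$, and put
$$w(\xi)=e^{-\pi|D^{-1}(\xi-\xi_0)|^2},\qquad\Theta(t)=\sum_{\xi\in\Lambda}w(\xi)\,e(t|\xi|^2/2).$$
Since $w\gtrsim1$ on $\xi_0+B_N$, the cardinality is at most a constant times
$$\sum_{\xi\in\Lambda}w(\xi)\,\widehat\varphi\left(\frac{E-|\xi|^2}{2}\right)=\int\varphi(t)\,e(-tE/2)\,\Theta(t)\,dt\lesssim\int_{-1}^1|\Theta(t)|\,dt.$$
Expanding the square, we find
$$|\Theta(t)|^2=\sum_{h\in\Lambda}e^{-\frac\pi2|D^{-1}h|^2}e(t|h|^2/2)\sum_{\xi\in\Lambda}e^{-2\pi|D^{-1}(\xi-\xi_0+h/2)|^2}e(th\cdot\xi).$$
By Poisson summation, the inner sum is a constant multiple of $N^r\phi_{t,h}(\xi_0-h/2)$, where
$$\phi_{t,h}(x)=\sum_{l\in\Gamma}e^{-\frac\pi2|D(l+th)|^2}\,e((l+th)\cdot x).$$
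This function has positive Fourier coefficients, so $|\phi_{t,h}|\leq\phi_{t,h}(0)$, and $\xi_0$ disappears from the problem:
$$|\Theta(t)|^2\lesssim N^r\sum_{(l,h)\in\Gamma\times\Lambda}e^{-\frac\pi2\left(|D(l+th)|^2+|D^{-1}h|^2\right)}.$$
For $|t|\leq1$ we have $|\pi_Vl|^2+|\pi_Vh|^2\leq3(|\pi_V(l+th)|^2+|\pi_Vh|^2)$. Hence the last sum is at most
$$\sum_{v\in a_Nu_t(\Gamma\times\Lambda)}e^{-\frac\pi6|v|^2}.$$
Every ball of radius $\frac12$ contains at most $H_N(t)$ points of this lattice, as one sees by taking differences. Thus $|\Theta(t)|^2\lesssim N^rH_N(t)$.
\end{proof}

\subsection{The critical moment}
Put $\beta:=2/r$.

\begin{lemma}\label{lem: linear}
There is a constant $C_1$, depending only on $d$, such that for all $L\geq1$ and all nonzero $v\in\bigwedge\R^{2d}$,
$$\int_{-1}^1|a_Lu_tv|^{-\beta}\,dt\leq C_1|v|^{-\beta}.$$
\end{lemma}
\begin{proof}
After a rotation, $W$ is a coordinate subspace. Fix a decomposition of $\bigwedge\R^{2d}$ into irreducible representations of $\mathrm{SL}_2(\R)$. Some component of $v$ has norm $\gtrsim|v|$, and the projections onto the components are bounded and equivariant. So we may assume that $v$ is a unit vector in an irreducible summand, of highest weight $n\leq r$. The case $n=0$ is trivial.

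For $n\geq1$, let $p(t)$ be the coefficient of the highest weight vector in $u_tv$. This is a polynomial of degree at most $n$, whose coefficients are fixed nonzero multiples of the coordinates of $v$ in a weight basis. By the Remez inequality,
$$|\{t\in[-1,1]:\ |p(t)|\leq s\}|\lesssim s^{\frac1n},\qquad s>0.$$
Moreover $|a_Lu_tv|\gtrsim L^n\max(|p(t)|,L^{-2n})$. Summing over $s=2^jL^{-2n}$, $j\geq 0$, we get
$$\int_{-1}^1|a_Lu_tv|^{-\frac2n}\,dt\lesssim\sum_s(L^ns)^{-\frac2n}s^{\frac1n}=L^{-2}\sum_ss^{-\frac1n}\lesssim1.$$
As $\beta\leq2/n$, the lemma follows from H\"older's inequality.
\end{proof}

The passage from vectors to lattices follows Section 5 of \cite{EMM98}.

\begin{proposition}\label{prop: moment}
For every lattice $\cL\subset\R^{2d}$ and every $N\geq1$,
$$\int_{-1}^1\alpha(a_Nu_t\cL)^\beta\,dt\lesssim_\eps N^\eps\alpha(\cL)^\beta,$$
with a constant depending only on $d$ and $\eps$.
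\end{proposition}
\begin{proof}
Let $L\geq2$, to be chosen below. Let $\Omega\geq1$ bound the norms of $a_Lu_t$ and of its inverse on $\bigwedge\R^{2d}$, for all $|t|\leq1$. Define
$$\Psi(\cL):=\max_{0\leq j\leq2d}w_j\,\alpha_j(\cL),\qquad w_j:=\Omega^{-2j(2d-j)}.$$
Then $\Psi$ is comparable to $\alpha$, with constants depending on $L$. We claim that for every $\cL$,
\begin{align}\label{eq: one step}
\int_{-1}^1\Psi(a_Lu_t\cL)^\beta\,dt\leq C_2\Psi(\cL)^\beta,\qquad C_2:=(2d+1)\max(C_1,2).
\end{align}
What matters is that $C_2$ does not depend on $L$. Fix $j$, and let $X\subset\cL$ be a primitive subgroup of rank $j$ with $|X|^{-1}=\alpha_j(\cL)$.

\textbf{Case 1.} Every other primitive subgroup $X'$ of rank $j$ has $|X'|\geq\Omega^2|X|$. This includes $j=0$ and $j=2d$. For $|t|\leq1$ we then have $|a_Lu_tX'|\geq\Omega|X|\geq|a_Lu_tX|$, so $\alpha_j(a_Lu_t\cL)=|a_Lu_tX|^{-1}$. By Lemma \ref{lem: linear},
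$$\int_{-1}^1\left(w_j\alpha_j(a_Lu_t\cL)\right)^\beta dt\leq C_1\Psi(\cL)^\beta.$$

\textbf{Case 2.} Some primitive $X'\neq X$ of rank $j$ has $|X'|<\Omega^2|X|$. Then $X\cap X'$ and $X+X'$ have ranks $j-i$ and $j+i$ for some $i\geq1$, and \eqref{eq: submodular} gives
$$\alpha_j(\cL)^2\leq\Omega^2\alpha_{j-i}(\cL)\,\alpha_{j+i}(\cL).$$
Since $w_j^2=\Omega^{-4i^2}w_{j-i}w_{j+i}$, it follows that $w_j\alpha_j(\cL)\leq\Omega^{-1}\Psi(\cL)$. Hence $w_j\alpha_j(a_Lu_t\cL)\leq\Psi(\cL)$ for all $|t|\leq1$.

Summing over $j$ proves \eqref{eq: one step}.

Now let $I_n=\int_{-1}^1\Psi(a_{L^n}u_t\cL)^\beta\,dt$. Every function $G\geq0$ satisfies
$$\int_{-1}^1G(t)\,dt\leq\int_{-1}^1\int_{-1}^1G(t+L^{-2n}s)\,ds\,dt,$$
and $a_{L^{n+1}}u_{t+L^{-2n}s}=a_Lu_s\,a_{L^n}u_t$ by \eqref{eq: commute}. Applying \eqref{eq: one step} to the lattices $a_{L^n}u_t\cL$, we get $I_{n+1}\leq C_2I_n$. Choose $L$ with $L^\eps\geq C_2$. Then $I_n\leq L^{n\eps}I_0\lesssim_\eps L^{n\eps}\alpha(\cL)^\beta$. This is the proposition for $N=L^n$. For $L^n\leq N<L^{n+1}$, use $\alpha(a_Nu_t\cL)\leq L^r\alpha(a_{L^n}u_t\cL)$.
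\end{proof}

Taking $\cL=\Gamma\times\Lambda$, we obtain
\begin{align}\label{eq: moment}
\int_{-1}^1H_N(t)^\beta\,dt\lesssim_\eps N^\eps.
\end{align}
If $r\leq4$, then $H_N^{1/2}\leq H_N^\beta$, and Theorem \ref{thm: count} follows from Lemma \ref{lem: theta}.

\subsection{Removing the loss}
The next lemma shows that two times at which $H_N$ is large are either very close or far apart.

\begin{lemma}\label{lem: gap}
Let $t,t'\in[-1,1]$ and $\tau=|t-t'|>0$. Then
$$H_N(t)H_N(t')\lesssim N^{2r}\left(\tau^r+(N^2\tau)^{-r}\right).$$
\end{lemma}
\begin{proof}
By comparing volumes, a set of the form $\{|\pi_W(x-x_0)|\leq R,\ |\pi_Vx|\leq4\}$ contains $O((1+R)^r)$ points of $\Lambda$ or of $\Gamma$.

Consider all pairs consisting of a point $(l_1,h_1)$ counted by $H_N(t)$ and a point $(l_2,h_2)$ counted by $H_N(t')$. The difference $h_1-h_2$ lies in $\Lambda\cap2B_N$, so it takes $O(N^r)$ values. One value is therefore shared by $\gtrsim N^{-r}H_N(t)H_N(t')$ pairs. Subtracting one of these pairs from all of them, we obtain as many distinct triples $(l,l',h)\in\Gamma\times\Gamma\times\Lambda$ with
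$$|a_Nu_t(l,h)|\leq2,\qquad|a_Nu_{t'}(l',h)|\leq2.$$
For given $h$ there are $O(1)$ choices of $l$. So it is enough to count the pairs $(l'',h)$, where $l''=l-l'$. They satisfy
$$h\in2B_N,\qquad|\pi_Vl''|\leq4,\qquad|\pi_W(l''+(t-t')h)|\leq4/N.$$
In particular $|\pi_Wl''|\leq2N\tau+4$, which leaves $O((1+N\tau)^r)$ choices of $l''$. For each of them, $\pi_Wh$ lies in a ball of radius $4/(N\tau)$, which leaves $O((1+(N\tau)^{-1})^r)$ choices of $h$. We conclude that
$$N^{-r}H_N(t)H_N(t')\lesssim(N\tau)^r+(N\tau)^{-r},$$
as required.
\end{proof}

\begin{proposition}\label{prop: level}
For $K\geq1$, let $\cT_K:=\{t\in[-1,1]:\ H_N(t)\geq(N/K)^r\}$. Then
$$|\cT_K|\lesssim_\eps N^{-2}K^{2+2\eps}.$$
\end{proposition}
\begin{proof}
Since $H_N^\beta\geq(N/K)^2$ on $\cT_K$, it suffices to show that
\begin{align}\label{eq: level moment}
\int_{\cT_K}H_N(t)^\beta\,dt\lesssim_\eps K^{2\eps}.
\end{align}
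If $N\leq K^2$, this follows from \eqref{eq: moment}. So suppose that $N_1:=N/K>K$. By Lemma \ref{lem: gap}, there are constants $0<c\leq1\leq C$ such that any $t,t'\in\cT_K$ satisfy
$$|t-t'|\geq cK^{-2}\qquad\text{or}\qquad|t-t'|\leq CN_1^{-2}.$$
Let $\{t_i\}$ be a maximal subset of $\cT_K$ with mutual distances at least $cK^{-2}$. Then the intervals $|t-t_i|\leq CN_1^{-2}$ cover $\cT_K$, and the intervals
$$J_i=\{t\in[-1,1]:\ |t-t_i|<cK^{-2}/2\}$$
are disjoint, of length $\simeq K^{-2}$.

For $t=t_i+N_1^{-2}s$, \eqref{eq: commute} gives $a_Nu_t=a_Ku_s\,a_{N_1}u_{t_i}$. We cover the range $|s|\leq C$ by $O(1)$ intervals $[s_0-1,s_0+1]$, and apply Proposition \ref{prop: moment}, with $K$ in place of $N$, to the lattices $u_{s_0}a_{N_1}u_{t_i}(\Gamma\times\Lambda)$. Using next \eqref{eq: growth}, the identity $r\beta=2$, and \eqref{eq: constant}, we get
\begin{align*}
\int_{|t-t_i|\leq CN_1^{-2}}H_N(t)^\beta\,dt&\lesssim_\eps K^\eps N_1^{-2}H_{N_1}(t_i)^\beta\\
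&\lesssim K^\eps K^{-2}H_K(t_i)^\beta\lesssim K^\eps\int_{J_i}H_K(t)^\beta\,dt.
\end{align*}
Summing over $i$ and applying \eqref{eq: moment} at the scale $K$ proves \eqref{eq: level moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: count} for $r\geq5$]
The sets $\cT_K$, $K=1,2,4,\ldots$, exhaust $[-1,1]$. We have $H_N\lesssim N^r$ on $\cT_1$, and $H_N<(2N/K)^r$ on $\cT_K\setminus\cT_{K/2}$ for $K\geq2$. By Proposition \ref{prop: level} with $\eps=\frac18$,
$$\int_{-1}^1H_N(t)^{\frac12}\,dt\lesssim\sum_K\left(\frac NK\right)^{\frac r2}N^{-2}K^{\frac94}\lesssim N^{\frac r2-2},$$
because $\frac r2\geq\frac52$. Lemma \ref{lem: theta} now gives the bound $N^{r-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm: curved}}\label{sec: curved}
After cutting $S$ into finitely many pieces and translating, we may assume that it is the image of a graph
$$Y(z)=z+F(z),\qquad z\in\cU.$$
Here $\cU$ is a small ball about the origin in a $k$-dimensional subspace $V_1$, and $F$ is a smooth map from $4\,\cU$ to $V_1^\perp$ with $F(0)=0$ and $\|\nabla F\|\leq\frac12$. Let $A_\delta$ denote multiplication by the indicator function of the $\delta$-neighborhood of $S$ in $M$. Let $U_t$ be the Schr\"odinger propagator on $M$, with Fourier multiplier $e(t|\xi|^2/2)$. Operator norms are taken on $L^2$.

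\subsection{A dispersive estimate}
We use H\"ormander's theorem \cite{Hor73} in the following form. Let $\Phi$ be a smooth real function with $\det\partial_z\partial_{z'}\Phi\neq0$ on a fixed compact subset of $\R^k\times\R^k$, and let $a$ be smooth and supported there. Then the operator with kernel $a(z,z')e(\mu\Phi(z,z'))$ has norm $\lesssim|\mu|^{-k/2}\|a\|_{C^j}$, for some $j$ depending only on $k$.

\begin{proposition}\label{prop: disp}
For $0<\delta\leq1$ and $0<|t|\leq1$,
$$\|A_\delta U_tA_\delta\|\lesssim\left(\frac{\delta^2}{|t|}\right)^{\frac m2}+|t|^{\frac m2}.$$
\end{proposition}
\begin{proof}
The left side is nondecreasing in $\delta$. If $\delta<|t|$, we may therefore replace $\delta$ by $|t|$. So it suffices to prove the bound $(\delta^2/|t|)^{m/2}$ when $|t|\leq\delta$. As $U_t$ is unitary, we may further assume that $\delta$ is small and $\delta^2\leq|t|\leq\delta$.

Fix a nonzero smooth function $\chi$ supported in the unit ball of $\R^d$. For $\eta\in\R^d$, let $\Pi_\eta$ and $G_\eta$ be the operators on $M$ with multipliers $\widehat\chi(\delta(\xi-\eta))$ and $e^{-\pi\delta^2|\xi-\eta|^2}$. Both
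$$\delta^d\int\Pi_\eta^*G_\eta\Pi_\eta\,d\eta\qquad\text{and}\qquad\delta^d\int\Pi_\eta^*\Pi_\eta\,d\eta$$
are positive multiples of the identity, independent of $\delta$. Moreover $\Pi_\eta A_\delta=A_{2\delta}\Pi_\eta A_\delta$. We insert the first identity into $\langle U_tA_\delta g,A_\delta g'\rangle$, and use the Cauchy--Schwarz inequality with the second. This gives
$$\|A_\delta U_tA_\delta\|\lesssim\sup_\eta\|A_{2\delta}U_tG_\eta A_{2\delta}\|.$$

By Poisson summation, $U_tG_\eta$ is convolution with the $\Gamma$-periodization of
$$e(\eta\cdot x+t|\eta|^2/2)\,\omega^{-\frac d2}\,e^{-\pi|x+t\eta|^2/\omega},\qquad\omega=\delta^2-it.$$
Write $1/\omega=\kappa+i\mu$. In our range, $|\omega|\simeq|t|$, $|\mu|\simeq|t|^{-1}$ and $\kappa\geq\frac12$. We parametrize the $2\delta$-neighborhood of $S$ by points $Y(z)+y$, where $z\in2\,\cU$, $y\in V_1^\perp$ and $|y|\leq4\delta$. Fix $y$, $y'$ and $l\in\Gamma$, and put $b=y-y'+t\eta+l$. Up to unimodular factors depending on $z$ alone or on $z'$ alone, the corresponding kernel is
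$$\omega^{-\frac d2}\cdot e^{-\pi(\kappa-\frac12)|Y(z)-Y(z')+b|^2}\cdot e^{-\frac\pi2|Y(z)-Y(z')+b|^2}\cdot e\left(\mu\,Y(z)\cdot Y(z')\right).$$
The first Gaussian may be too narrow to serve as an amplitude. But its Fourier transform is a probability measure, so Lemma \ref{lem: pos} removes it at no cost. Each derivative of the second Gaussian is $O(e^{-|b|^2})$. The phase $Y(z)\cdot Y(z')$ has the invertible mixed Hessian $I+\nabla F(z)^{T}\nabla F(z')$. By H\"ormander's theorem, applied with a cutoff equal to $1$ on $2\,\cU\times2\,\cU$, the kernel defines an operator on $L^2(2\,\cU)$ of norm
$$\lesssim|t|^{-\frac d2}|t|^{\frac k2}e^{-|b|^2}=|t|^{-\frac m2}e^{-|b|^2}.$$
The sum over $l$ is $O(|t|^{-m/2})$, uniformly in $y$, $y'$ and $\eta$. Since $y$ and $y'$ range over a set of measure $O(\delta^m)$, we conclude that $\|A_{2\delta}U_tG_\eta A_{2\delta}\|\lesssim\delta^m|t|^{-m/2}$.
\end{proof}

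\subsection{Eigenfunctions}
\begin{proof}[Proof of Theorem \ref{thm: curved}]
We may assume that $\lambda$ is large and $\eps<1/m$. Put $\delta=1/\lambda$ and $K_0=\lambda^{2/m}$. For a function $g$ of $t$, let
$$T[g]:=\int g(t)\,e(-t\lambda^2/2)\,U_t\,dt,$$
which has the multiplier $\widehat g((\lambda^2-|\xi|^2)/2)$. For $R\geq1$, the multiplier of $P_R:=T[R\varphi(R\,\cdot)]$ is nonnegative, and it is at least $1$ where $||\xi|^2-\lambda^2|\leq2R$. Hence
\begin{align}\label{eq: majorant}
\|A_\delta f\|_{L^2(M)}^2\leq\|A_\delta P_{K_0}A_\delta\|\,\|f\|_{L^2(M)}^2,\qquad f\in\cE_\lambda.
\end{align}
As $m\geq3$, Proposition \ref{prop: disp} and the trivial bound $\|A_\delta U_tA_\delta\|\leq1$ give
\begin{align}\label{eq: short time}
\int_{|t|\leq2\delta}\|A_\delta U_tA_\delta\|\,dt\lesssim\lambda^{-2}.
\end{align}

Let $\rho$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $0\leq\rho\leq1$. Decompose
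$$\varphi(K_0t)=\varphi(K_0t)\rho(\lambda t)+\sum_K\varphi_K(t),\qquad\varphi_K(t)=\varphi(K_0t)\left(\rho(Kt)-\rho(2Kt)\right),$$
where $K$ runs over those of $\lambda/2,\lambda/4,\ldots$ which are at least $K_0/2$. The first term is handled by \eqref{eq: short time}.

Fix $K$, and let $Q$ be the operator with multiplier
$$q(\xi)=\rho\left(\frac{|\xi|^2-\lambda^2}{\lambda K}\right).$$
It has three properties. First, $Q^2\leq P_{\lambda K}$, so \eqref{eq: short time} gives
$$\|QA_\delta\|^2\leq\|A_\delta P_{\lambda K}A_\delta\|\lesssim K/\lambda.$$
Second, $\varphi_K$ is supported where $|t|\simeq1/K$ and satisfies $|\varphi_K^{(j)}|\lesssim_jK^j$. So the multiplier of $T[\varphi_K]$ is $O(\lambda^{-10})$ wherever $q\neq1$, and
$$\|T[\varphi_K]-Q\,T[\varphi_K]\,Q\|\lesssim\lambda^{-10}.$$
Third, $q$ is supported in $|\xi|\leq2\lambda$, and its derivatives of order $j$ are $O_j(K^{-j})$. So its inverse Fourier transform on $\R^d$ is $O_j(\lambda^d(1+K|x|)^{-j})$ for all $j$, and
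$$\|(I-A_{\delta'})QA_\delta\|\lesssim_\eps\lambda^{-10},\qquad\delta':=\lambda^\eps/K.$$
Combining these properties with Proposition \ref{prop: disp} at the scale $\delta'$, we find
\begin{align*}
\|A_\delta T[\varphi_K]A_\delta\|&\lesssim_\eps\frac K\lambda\int|\varphi_K(t)|\,\|A_{\delta'}U_tA_{\delta'}\|\,dt+\lambda^{-10}\\
&\lesssim\lambda^{-1+m\eps}K^{-\frac m2}+\lambda^{-10}.
\end{align*}
Since $K_0^{m/2}=\lambda$, the sum over $K$ is $O(\lambda^{-2+m\eps})$. By \eqref{eq: majorant},
\begin{align}\label{eq: mass}
\|A_\delta f\|^2_{L^2(M)}\lesssim_\eps\lambda^{-2+\frac2m+m\eps}\|f\|^2_{L^2(M)},\qquad f\in\cE_\lambda.
\end{align}

It remains to pass from the neighborhood to $S$. The frequencies of $f$ lie in $|\xi|\leq2\lambda$, so for all $x$ and all $|y|\leq\delta$,
$$|f(x)|^2\lesssim\int_{\R^d}|f(x+y+u)|^2\,\lambda^d(1+\lambda|u|)^{-d-1}\,du.$$
Integrating over $x\in S$ and averaging over $y\in V_1^\perp$, $|y|\leq\delta$, gives
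$$\|f\|^2_{L^2(S)}\lesssim\lambda^m\sup_u\|A_\delta f(\cdot+u)\|^2_{L^2(M)}.$$
The translates of $f$ belong to $\cE_\lambda$, so \eqref{eq: mass} finishes the proof.
\end{proof}

\section{Sharpness of \eqref{eq: no loss}}\label{sec: sharp}
For large $R$, the shell $R\leq|\xi|\leq2R$ contains $\simeq R^d$ points of $\Lambda$. By the pigeonhole principle, there is $\lambda\in[R,2R]$ for which
$$\Xi:=\{\xi\in\Lambda:\ ||\xi|^2-\lambda^2|\leq1\}$$
has $\gtrsim\lambda^{d-2}$ elements. On $\T^d$ the same argument applies to the exact sphere $\Xi=\{\xi\in\Z^d:|\xi|=\lambda\}$. Fix $x_0\in S$ and take
$$f(x)=\sum_{\xi\in\Xi}e(\xi\cdot(x-x_0)).$$
Then $\|f\|_{L^2(M)}\simeq(\#\Xi)^{1/2}$, and $|f(x)|\geq\#\Xi/2$ for $|x-x_0|\leq1/(20\lambda)$. Therefore
$$\frac{\|f\|_{L^p(S)}}{\|f\|_{L^2(M)}}\gtrsim(\#\Xi)^{\frac12}\lambda^{-\frac kp}\gtrsim\lambda^{\frac{d-2}2-\frac kp},$$
so \eqref{eq: no loss} is sharp.

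Finally, let $S=\T^{d-4}\times\{0\}\subset\T^{d-4}\times\T^4$, let $\lambda^2=n$ be an odd integer, and take
$$f(x',x'')=\sum_{\xi\in\Z^4,\ |\xi|^2=n}e(\xi\cdot x'').$$
By Jacobi's four-square theorem \cite{Gro85}, the sum has $8\sum_{j\mid n}j$ terms. Hence
$$\frac{\|f\|^2_{L^2(S)}}{\|f\|^2_{L^2(\T^d)}}=8\lambda^2\sum_{j\mid n}\frac1j.$$
The last sum is unbounded over odd $n$, whereas \eqref{eq: no loss} with $p=2$ would bound the ratio by $O(\lambda^2)$. Thus \eqref{eq: no loss} can fail for $r=4$, and the proof of Theorem \ref{thm: flat} is finished.

\end{document}
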